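\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tcat}{\mathcal{T}_{\mathrm{cat}}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\HC}{\textsf{HC}}

\title{Hierarchical Clustering:\\ Sorting by Degree Suffices for Well-Clustered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dasgupta's cost function measures how well a hierarchy of clusters fits a similarity graph. Manghiuc and Sun~\cite{MS21} gave a polynomial-time $O(k^{22}/\lambda_{k+1}^{10})$-approximation of this cost for graphs whose normalised Laplacian has $\lambda_{k+1}>0$ and sufficiently small $\lambda_k$. We give a self-contained proof, about one page long, of a stronger statement: adding the vertices to a tree one at a time, in decreasing order of degree, is a $(4k/\lambda_{k+1})$-approximation for every $k$ with $\lambda_{k+1}>0$. The argument uses no graph decomposition and no assumption on $\lambda_k$, and its bound is tight for this algorithm up to a constant factor.
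\end{abstract}

\section{Introduction}

A hierarchical clustering (\HC) arranges the vertices of a similarity graph as the leaves of a binary tree. In the objective of Dasgupta~\cite{Das16}, each edge pays its weight times the size of the smallest cluster containing its endpoints. A constant-factor approximation for all graphs is ruled out by the Small Set Expansion Hypothesis~\cite{CC17,RP17}, which has led to the study of inputs that have a cluster structure.

The main theorem of Manghiuc and Sun~\cite[Theorem~4]{MS21} concerns such inputs. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of the normalised Laplacian of a weighted graph $G$ with polynomially bounded weight ratio. Suppose that, for some $k>1$,
\begin{equation}\label{eq:MS}
\lambda_{k+1}>0\qquad\text{and}\qquad \lambda_k<\bigl(270\,c_0\,(k+1)^6\bigr)^{-2},
\end{equation}
where $c_0$ is a universal constant. Their theorem provides, in polynomial time, an \HC\ tree whose cost is within a factor $O(k^{22}/\lambda_{k+1}^{10})$ of the optimum. This factor is constant for \emph{well-clustered graphs}, where $k=O(1)$ and $\lambda_{k+1}=\Omega(1)$.

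\subsection{Our contribution}

We give a short proof of this guarantee, with fewer hypotheses, a better ratio and a lower running time.

\begin{theorem}[informal statement of Theorem~\ref{thm:main}]
If $\lambda_{k+1}>0$, then sorting the vertices of $G$ by degree yields a $(4k/\lambda_{k+1})$-approximate \HC\ tree.
\end{theorem}

The proof compares both our tree and the optimal one with the number $\sum_j j\,d_j$, where $d_1\ge\dots\ge d_n$ are the degrees. Our tree costs at most this much, because an edge pays only for the rank of its later endpoint. For the other direction, cut an arbitrary tree into its maximal clusters of size at most $s$. All but $k$ of these have conductance at least $\lambda_{k+1}/2$, and the exceptions contain at most $ks$ vertices. The cut edges therefore have weight $\Omega(\lambda_{k+1})\sum_{j>ks}d_j$, and summing over $s$ finishes the proof.

By comparison, the proof in~\cite{MS21} first treats expanders by four successive transformations of an optimal tree. It then strengthens the graph decomposition of Oveis Gharan and Trevisan~\cite{GT14}, and finally prunes and merges the trees built on the parts. None of these steps is needed here. Part of the simplification lies in the algorithm: we replace their algorithm \texttt{PruneMerge}, and do not reanalyse its output.

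\subsection{Related work}

For general graphs, recursive sparsest cut gives an $O(\sqrt{\log n})$-approximation~\cite{CC17,CKMM19}. For well-clustered graphs, the simplest earlier approach that we know is due to Laenen, Manghiuc and Sun~\cite{LMS23}. They obtain an $O(1)$-approximation in nearly-linear time when $k$ is constant, $\lambda_{k+1}=\Omega(1)$, $\lambda_k=O(k^{-12})$ and the weight ratio is polynomially bounded. Their method runs spectral clustering, divides each cluster into degree buckets, and applies recursive sparsest cut to the contracted graph.

Sun, Zhang and Zhou~\cite{SZZ26} recently gave a faster version of the decomposition in~\cite{GT14}. They also report that an eigenvalue lemma of~\cite{GT14} fails for induced subgraphs, which is the form quoted in~\cite[Lemma~2.5]{MS21}, and holds once degrees are preserved by self-loops. Our proof uses neither form of that lemma.

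Several of our ingredients come from earlier work. Ordering by degree is the method of~\cite{MS21} for a single expander, and both~\cite{MS21} and~\cite{LMS23} merge subtrees along a caterpillar. The sum $\sum_j j\,d_j$ was used by Kapralov, Kumar, Lattanzi, Mousavifar and Wrzos-Kaminska~\cite{KKLMW}. They show that it estimates the optimal cost of a graph of conductance $\varphi$ up to $\mathrm{poly}(1/\varphi)$, relying on the expander theorem of~\cite{MS21}. Writing the cost as a sum over size thresholds is due to Charikar and Chatziafratis~\cite{CC17}. Limiting the number of disjoint sets of low conductance by means of $\lambda_{k+1}$ is standard~\cite{LOT14}, and is how~\cite{GT14,MS21} bound the number of parts found by their algorithms. The new step is to apply this limit to every level of the \emph{optimal} tree, which bounds the optimum directly in terms of the degree sequence.

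\subsection{Organisation}

Section~\ref{sec:pre} fixes notation and proves the one spectral fact that we use. Section~\ref{sec:main} gives the algorithm and the proof of the main theorem, followed by two consequences and a tight example. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:pre}

Let $G=(V,E,w)$ be an undirected graph with $n$ vertices, $m$ edges and nonnegative weights. The degree of $u$ is $d_u\triangleq\sum_{v}w_{uv}$. As usual, degrees are assumed positive, so that the normalised Laplacian is defined. For $F\subseteq E$, let $w(F)$ be its total weight. For a nonempty $S\subseteq V$, let $w(S,V\setminus S)$ be the weight of the edges leaving $S$. The volume and the conductance of $S$ are
\[
\vol(S)\triangleq\sum_{u\in S}d_u,\qquad \Phi_G(S)\triangleq\frac{w(S,V\setminus S)}{\vol(S)}\le 1.
\]
The conductance $\Phi_G$ of the graph is the least $\Phi_G(S)$ over nonempty $S$ with $\vol(S)\le\vol(V)/2$. With $\mathbf A$ the weighted adjacency matrix and $\mathbf D$ the diagonal matrix of degrees, $\lambda_1\le\dots\le\lambda_n$ denote the eigenvalues of $\mathcal L\triangleq\mathbf I-\mathbf D^{-1/2}\mathbf A\mathbf D^{-1/2}$.

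\subsection{Hierarchical clustering}

An \HC\ tree of $G$ is a rooted binary tree $\T$ with leaf set $V$. We identify each node with the set of leaves below it, and write $u\vee v$ for the smallest node containing $u$ and $v$. Dasgupta's cost and its optimum are
\[
\cost_G(\T)\triangleq\sum_{\{u,v\}\in E}w_{uv}\cdot|u\vee v|,\qquad \OPT_G\triangleq\min_{\T}\cost_G(\T).
\]
A tree is $\alpha$-approximate if its cost is at most $\alpha\cdot\OPT_G$.

\subsection{Graph partitioning}

For $1\le r\le n$, the $r$-way expansion of $G$ is
\[
\rho(r)\triangleq\min_{S_1,\dots,S_r}\ \max_{1\le i\le r}\Phi_G(S_i),
\]
where $S_1,\dots,S_r$ range over disjoint nonempty subsets of $V$. Note that $\rho(r)\le1$. We use only the easy half of the higher-order Cheeger inequality, and include its standard proof.

\begin{lemma}[see~\cite{LOT14}]\label{lem:cheeger}
For every $1\le r\le n$, we have $\lambda_r\le2\rho(r)$.
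\end{lemma}

\begin{proof}
Let $S_1,\dots,S_r$ attain $\rho(r)$. Let $x\in\mathbb R^V$ take a constant value $a_i$ on each $S_i$ and vanish elsewhere, and put $y=\mathbf D^{1/2}x$. An edge with $x_u\ne x_v$ has no $S_i$ containing both its endpoints. Applying $(x_u-x_v)^2\le2x_u^2+2x_v^2$ to these edges gives
\[
y^{\top}\mathcal Ly=\sum_{\{u,v\}\in E}w_{uv}(x_u-x_v)^2
\le2\sum_{i=1}^r a_i^2\,w(S_i,V\setminus S_i)
\le2\rho(r)\sum_{i=1}^r a_i^2\,\vol(S_i)=2\rho(r)\,y^{\top}y.
\]
These vectors $y$ form an $r$-dimensional space, so the Courant--Fischer theorem gives the claim.
\end{proof}

\section{Hierarchical clustering for well-clustered graphs}\label{sec:main}

We state the algorithm and its guarantee in Section~\ref{sec:alg}, and prove the guarantee in Section~\ref{sec:analysis}. The two subsections after that are not needed for the proof.

\subsection{The algorithm for well-clustered graphs}\label{sec:alg}

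Algorithm~\ref{alg:cat} builds a caterpillar with the vertices of highest degree at the bottom. It does not take $k$ as input.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{A graph $G=(V,E,w)$}
\KwOut{An \HC\ tree $\Tcat$ of $G$}
Sort the vertices as $v_1,\dots,v_n$ with $d_{v_1}\ge\dots\ge d_{v_n}$, breaking ties arbitrarily\;
Let $\Tcat$ be the single leaf $v_1$\;
\For{$j=2,\dots,n$}{
Replace $\Tcat$ by the tree whose root has children $\Tcat$ and $v_j$\;
}
\Return $\Tcat$\;
\caption{\texttt{DegreeCaterpillar}$(G)$\label{alg:cat}}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:cat} runs in $O(m+n\log n)$ time. For every $1\le k<n$ with $\lambda_{k+1}>0$, its output satisfies
\[
\cost_G(\Tcat)\le\frac{2k}{\rho(k+1)}\cdot\OPT_G\le\frac{4k}{\lambda_{k+1}}\cdot\OPT_G.
\]
In particular, $\Tcat$ is $O(k^{22}/\lambda_{k+1}^{10})$-approximate under~\eqref{eq:MS}, and it is $O(1)$-approximate whenever $k=O(1)$ and $\lambda_{k+1}=\Omega(1)$.
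\end{theorem}

\subsection{Analysis of the algorithm}\label{sec:analysis}

Write $d_j$ for $d_{v_j}$, so that $d_1\ge\dots\ge d_n$, and define
\[
R_G\triangleq\sum_{j=1}^n j\cdot d_j.
\]
We bound the cost of $\Tcat$ from above, and the cost of every tree from below, in terms of $R_G$.

\begin{lemma}\label{lem:upper}
We have $\cost_G(\Tcat)\le R_G$.
\end{lemma}

\begin{proof}
Each set $\{v_1,\dots,v_j\}$ is a node of $\Tcat$, so $|v_i\vee v_j|\le j$ for $i\le j$. Charge every edge to its endpoint of larger index. The edges charged to $v_j$ have total weight at most $d_j$, and hence total cost at most $j\cdot d_j$.
\end{proof}

\begin{lemma}\label{lem:lower}
For every \HC\ tree $\T$ of $G$ and every $1\le k<n$, we have
\[
\cost_G(\T)\ge\frac{\rho(k+1)}{2k}\cdot R_G.
\]
\end{lemma}

\begin{proof}
Put $\rho=\rho(k+1)$. For each integer $s\ge0$, let $E_s$ be the set of edges $\{u,v\}$ with $|u\vee v|>s$ in $\T$. We claim that
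\begin{equation}\label{eq:level}
2\,w(E_s)\ge\rho\sum_{j>ks}d_j.
\end{equation}
For $s=0$ this holds because $E_0=E$ and $\rho\le1$.

For $s\ge1$, the maximal nodes of $\T$ of size at most $s$ form a partition $\mathcal P$ of $V$. By maximality, every edge between two different parts lies in $E_s$. By the definition of $\rho(k+1)$, at most $k$ parts have conductance less than $\rho$. These parts contain at most $ks$ vertices in total, so the other parts have total volume at least $\sum_{j>ks}d_j$. Therefore
\[
2\,w(E_s)\ge\sum_{S\in\mathcal P}w(S,V\setminus S)
\ge\rho\sum_{\substack{S\in\mathcal P\\ \Phi_G(S)\ge\rho}}\vol(S)
\ge\rho\sum_{j>ks}d_j,
\]
which is~\eqref{eq:level}.

Now sum~\eqref{eq:level} over $s\ge0$. An edge $\{u,v\}$ lies in $E_s$ for exactly $|u\vee v|$ values of $s$, and an index $j$ satisfies $j>ks$ for exactly $\lceil j/k\rceil$ values of $s$. Hence
\[
2\,\cost_G(\T)=2\sum_{s\ge0}w(E_s)\ge\rho\sum_{j=1}^n\left\lceil\frac jk\right\rceil d_j\ge\frac{\rho}{k}\cdot R_G.\qedhere
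\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:cheeger} gives $\rho(k+1)\ge\lambda_{k+1}/2>0$. By Lemma~\ref{lem:upper}, and Lemma~\ref{lem:lower} applied to an optimal tree,
\[
\cost_G(\Tcat)\le R_G\le\frac{2k}{\rho(k+1)}\cdot\OPT_G\le\frac{4k}{\lambda_{k+1}}\cdot\OPT_G.
\]
Since $\lambda_{k+1}\le2\rho(k+1)\le2$, we also have $4k/\lambda_{k+1}\le2^{11}k^{22}/\lambda_{k+1}^{10}$. Computing the degrees takes $O(m+n)$ time, sorting them takes $O(n\log n)$ time, and building the tree takes $O(n)$ time.
\end{proof}

\subsection{Graphs of high conductance and trees of low depth}

Of any two disjoint sets, one has at most half of the volume, so $\rho(2)\ge\Phi_G$. The case $k=1$ of Theorem~\ref{thm:main} thus shows that $\Tcat$ is $(2/\Phi_G)$-approximate for every connected graph $G$.

The same analysis covers \texttt{HCwithDegrees}, the algorithm that Manghiuc and Sun designed for expanders~\cite[Algorithm~1]{MS21}. Given a degree-sorted list of $t\ge2$ vertices, it separates the first $2^{\lfloor\log_2(t-1)\rfloor}$ from the rest, and recurses on both lists without changing their order. Its output $\T_{\deg}$ on the whole graph has depth $\lceil\log_2n\rceil$.

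\begin{corollary}\label{cor:deg}
For every $1\le k<n$ with $\lambda_{k+1}>0$, we have
\[
\cost_G(\T_{\deg})\le\frac{4k}{\rho(k+1)}\cdot\OPT_G\le\frac{8k}{\lambda_{k+1}}\cdot\OPT_G.
\]
\end{corollary}

\begin{proof}
For every integer $a\ge0$, the first $\min\{2^a,n\}$ vertices form a node of $\T_{\deg}$. Taking $a=\lceil\log_2j\rceil$ shows that $|v_i\vee v_j|\le2j$ for $i\le j$. The charging in Lemma~\ref{lem:upper} then gives $\cost_G(\T_{\deg})\le2R_G$, and Lemmas~\ref{lem:lower} and~\ref{lem:cheeger} finish the proof.
\end{proof}

For $k=1$, this improves the ratio $O(1/\Phi_G^4)$ of~\cite[Theorem~3]{MS21} to $4/\Phi_G$ for the same algorithm. Moreover, $\T_{\deg}$ is exactly what \texttt{PruneMerge} returns if its decomposition is replaced by the trivial partition $\{V\}$, since there are then no crossing edges and nothing is pruned. So the guarantee of~\cite[Theorem~4]{MS21} also holds for \texttt{PruneMerge} with its decomposition step omitted.

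\subsection{Tightness of the analysis}

The ratio in Theorem~\ref{thm:main} has the right order for Algorithm~\ref{alg:cat}, even on graphs satisfying~\eqref{eq:MS}.

\begin{example}\label{ex:tight}
Fix $k\ge1$, $\varepsilon\in(0,1]$ and an even integer $q\ge\max\{4,2/\varepsilon\}$. Let $H$ be the sum of a clique on $q$ vertices with edge weight $\varepsilon/(q-1)$ and a perfect matching on the same vertices with edge weight $1-\varepsilon$. Let $G$ consist of $k$ disjoint copies of $H$. Then $n=kq$ and all degrees equal $1$.

Let $\mathbf M$ be the $0$--$1$ adjacency matrix of the matching. On vectors orthogonal to the constants, the Laplacian of $H$ acts as $\frac{\varepsilon q}{q-1}\mathbf I+(1-\varepsilon)(\mathbf I-\mathbf M)$. The matrix $\mathbf I-\mathbf M$ is positive semidefinite, with a kernel of dimension $q/2\ge2$. Hence $G$ has $\lambda_k=0$ and $\lambda_{k+1}=\varepsilon q/(q-1)\ge\varepsilon$.

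A tree in which every matched pair and every copy of $H$ is a node shows that
\[
\OPT_G\le2\cdot\frac{(1-\varepsilon)n}{2}+q\cdot\frac{\varepsilon n}{2}\le\varepsilon qn.
\]
In $\Tcat$, however ties are broken, every edge $\{v_i,v_j\}$ has $|v_i\vee v_j|=\max\{i,j\}\ge(i+j)/2$. Thus $\cost_G(\Tcat)\ge R_G/2\ge n^2/4$, and
\[
\frac{\cost_G(\Tcat)}{\OPT_G}\ge\frac{k}{4\varepsilon}\ge\frac{k}{4\lambda_{k+1}}.
\]
\end{example}

\section{Conclusion}\label{sec:conclusion}

The approximation theorem for well-clustered graphs follows from the inequalities
\[
\frac{\lambda_{k+1}}{4k}\sum_{j=1}^n j\,d_j\ \le\ \OPT_G\ \le\ \cost_G(\Tcat)\ \le\ \sum_{j=1}^n j\,d_j,
\]
which hold for all $1\le k<n$. The tree $\Tcat$ depends only on the degrees and may interleave the clusters arbitrarily. A constant approximation ratio on well-clustered graphs therefore does not certify that an algorithm has found the clusters, and we make no claim that $\Tcat$ matches the experimental performance of the algorithms in~\cite{MS21,LMS23}. Example~\ref{ex:tight} shows that using the structure of the graph can save a further factor of order $k/\lambda_{k+1}$. It would be interesting to know how much of that factor can be gained with a comparably short analysis.

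\begin{thebibliography}{KKLMW22}

\bibitem[CC17]{CC17}
M.~Charikar and V.~Chatziafratis.
Approximate hierarchical clustering via sparsest cut and spreading metrics.
In \emph{SODA}, 2017. arXiv:1609.09548.

\bibitem[CKMM19]{CKMM19}
V.~Cohen-Addad, V.~Kanade, F.~Mallmann-Trenn and C.~Mathieu.
Hierarchical clustering: Objective functions and algorithms.
\emph{Journal of the ACM}, 66(4), 2019. arXiv:1704.02147.

\bibitem[Das16]{Das16}
S.~Dasgupta.
A cost function for similarity-based hierarchical clustering.
In \emph{STOC}, 2016. arXiv:1510.05043.

\bibitem[GT14]{GT14}
S.~Oveis Gharan and L.~Trevisan.
Partitioning into expanders.
In \emph{SODA}, 2014.

\bibitem[KKLMW22]{KKLMW}
M.~Kapralov, A.~Kumar, S.~Lattanzi, A.~Mousavifar and W.~Wrzos-Kaminska.
Approximating Dasgupta cost in sublinear time from a few random seeds.
arXiv:2207.02581.

\bibitem[LMS23]{LMS23}
S.~Laenen, B.-A.~Manghiuc and H.~Sun.
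Nearly-optimal hierarchical clustering for well-clustered graphs.
In \emph{ICML}, 2023. arXiv:2306.09950.

\bibitem[LOT14]{LOT14}
J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan.
Multiway spectral partitioning and higher-order Cheeger inequalities.
\emph{Journal of the ACM}, 61(6), 2014.

\bibitem[MS21]{MS21}
B.-A.~Manghiuc and H.~Sun.
Hierarchical clustering: $O(1)$-approximation for well-clustered graphs.
In \emph{NeurIPS}, 2021. Numbering follows the full version, arXiv:2112.09055.

\bibitem[RP17]{RP17}
A.~Roy and S.~Pokutta.
Hierarchical clustering via spreading metrics.
\emph{Journal of Machine Learning Research}, 18, 2017.

\bibitem[SZZ26]{SZZ26}
H.~Sun, Y.~Zhang and Y.~Zhou.
Faster cluster decomposition with stronger bi-criteria guarantee.
arXiv:2611.06008, 2026.

\end{thebibliography}

\end{document}
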